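\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Rr{\mathbf{R}}
\def\Zz{\mathbf{Z}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}

\begin{document}
\title{Some open $3$-manifolds and $3$-orbifolds\\
whose canonical tori all meet one circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Maillot's theorem that the canonical tori of an
irreducible open $3$-manifold cannot always be made locally finite. The
example is a chain of Whitehead link exteriors with its two ends joined.
The same construction yields the corresponding results for orbifolds and
for Seifert pieces.
\end{abstract}

\section*{Introduction}

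A compact $3$-manifold can be cut along finitely many spheres into
irreducible pieces~\cite{kneser}, and these along finitely many canonical
tori into Seifert and atoroidal pieces~\cite{js,joh,ns}. For open
manifolds one would like to replace `finite' by `locally finite'.
P.~Scott~\cite{scott} showed that this fails for spheres, and
S.~Maillot~\cite{examples} that it fails for tori. Our purpose is to give
a simpler proof of Maillot's result.

Manifolds and orbifolds are smooth and orientable, except for the bases of
Seifert fibrations. A closed $2$-orbifold is \emph{toric} if it is a torus,
a \emph{pillow} $S^2(2,2,2,2)$ or a Euclidean turnover. A toric suborbifold
$T$ is \emph{incompressible} if it is $\pi_1$-injective. It is
\emph{canonical} if, in addition, every incompressible toric suborbifold can
be moved off $T$. Here `moved' may be read as `isotoped' or as `homotoped':
the proofs cover both.

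\begin{theo}
There are an irreducible, one-ended, open $3$-manifold $M$ and a circle
$\gamma\subset M$ such that the incompressible tori of $M$ form infinitely
many homotopy classes, are all canonical, and all meet $\gamma$. In
particular, no infinite family of them is locally finite.

The same holds, with pillows for tori, in an open $3$-orbifold $\calO$ all
of whose incompressible toric suborbifolds are pillows.
\end{theo}

Maillot's manifold $M_3$ in~\cite{examples} is a double cover of an orbifold
assembled from tangles along a binary tree. Its properties are lifted from
the orbifold by means of a theorem on irreducibility of covers, the
equivariant Dehn lemma and least area annuli. He later gave a one-ended
example~\cite{oneended}, again a double cover, whose analysis also uses
equivariant isotopies and PL minimal surfaces.

Our manifold $M$ is built directly. We take a bi-infinite chain of hyperbolic
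link exteriors, choose a line crossing each gluing torus once, and close the
line up to a circle by adding a plane at infinity. The plane creates no new
incompressible torus, and the old ones now have intersection number one with
a circle. Sections~\ref{s:clasp} and~\ref{s:tori} contain the whole argument.
Changing the block gives $\calO$ (Section~\ref{s:pillows}).

The last two sections treat the other two pathologies in~\cite{examples}.
In Section~\ref{s:necklace}, closing up twice produces an orbifold which, like
Maillot's $\calO_5$, has no canonical toric suborbifold and no Seifert
suborbifold carrying all its incompressible pillows. It also produces a
manifold of this kind, whose existence was expected in~\cite{jsj}.
Section~\ref{s:spheres} recalls, for completeness, Maillot's one-ended
manifold without a spherical decomposition; nothing there is new. We do not
reproduce the special features of the models in~\cite{examples}, such as the
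underlying space $\Rr^3$ of $\calO_4$ and $\calO_5$, or the presence of both
kinds of pillows in $\calO_4$.

The closing operation is known as attaching a $1$-handle at
infinity~\cite{cg}. It is a variant of Gompf's end sum~\cite{gompf}, studied
in dimension three by Myers~\cite{myers}. Separating planes already appear in
$\calO_4$, $\calO_5$ and~\cite{oneended}, and the cut-and-paste arguments
below are classical. The simplification comes from a nonseparating plane,
which lets homology trap the tori, and from a hyperbolic block.

We use two standard facts about \emph{compact} manifolds and orbifolds.
An \emph{annular} $2$-orbifold is an annulus or a disk with two cone points
of order $2$; for other orbifold terminology see~\cite{bmp}.
\begin{itemize}
\item[(H)] Let $B$ be compact, with interior complete hyperbolic of finite
volume. Then $B$ is irreducible, $\partial B$ is $\pi_1$-injective, and every
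properly embedded $\pi_1$-injective toric or annular suborbifold is
boundary-parallel~\cite{thurston,bmp}. (This is the elementary direction of
the hyperbolization criterion.)
\item[(S)] A compact Seifert $3$-orbifold with nonempty boundary is
irreducible, and each incompressible toric suborbifold in it is isotopic to
a union of fibers~\cite{jaco,bs}.
\end{itemize}
The Theorem needs only (H).

\section{Fastening the clasp}\label{s:clasp}

Let $W$ be a connected open $3$-manifold or $3$-orbifold, and let $\lambda$
be a properly embedded nonsingular line in $W$. Write $D$ for the open unit
disk, and choose a properly embedded nonsingular tube
$\Rr\times\overline D\subset W$ with core $\lambda$. Regard $S^1$ as
$\Rr\cup\{\infty\}$ and set
\[
\widehat W:=W\cup_{\Rr\times D}(S^1\times D),\qquad
P:=\{\infty\}\times D,\qquad \gamma:=S^1\times\{0\}.
\]
A compact subset of $W$ misses $\{|t|>k\}\times D$ for large $k$, so
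$\widehat W$ is Hausdorff. It is therefore an orientable open $3$-manifold or
$3$-orbifold. The plane $P$ is properly embedded, its complement is $W$, and
$\gamma\cap W=\lambda$. Since $\Rr\times D$ is contractible, van Kampen's
theorem gives
\[
\pi_1\widehat W=\pi_1W*\Zz,
\]
the second factor being generated by $\gamma$.

We need the usual innermost disk argument. In an orbifold, a \emph{disk} may
have one cone point, and a \emph{ball} is a discal $3$-orbifold. Isotopies are
ambient and compactly supported.

\begin{lem}\label{disk}
Let $X$ be a $3$-manifold or $3$-orbifold without boundary. Let $F\subset X$ be
a locally finite disjoint union of properly embedded nonsingular planes and
incompressible tori or pillows. Assume that the components of $X\setminus F$
are irreducible.
\begin{enumerate}
\item If a closed $2$-suborbifold $S$ is isotoped to meet $F$ transversally in
as few circles as possible, then none of these circles bounds a disk in $S$.
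\item $X$ is irreducible.
\item If $F$ consists of planes, then every incompressible toric suborbifold
can be isotoped off $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Minimality has the following consequence.
\begin{itemize}
\item[$(*)$] No piece $A\subset S$ with $A\cap F=\partial A\ne\emptyset$ is
parallel to a piece $A'\subset F$ through a region meeting $F$ only in $A'$.
\end{itemize}
Indeed, sliding $A'$ across the region and slightly past $A$ would remove
$\partial A$ from the intersection and add nothing to it. The inverse isotopy
could then be applied to $S$.

If some circle bounds a disk in $S$, take an innermost such disk $A$. Then
$\partial A$ has finite order in $\pi_1X$, so it bounds a disk $A'\subset F$.
Push $A\cup A'$ off $F$, to the side from which $A$ arrives. The result bounds
a ball in $X\setminus F$. Hence $A\cup A'$ bounds a ball meeting $F$ only in
$A'$, contrary to $(*)$.

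(ii) If $\chi(S)>0$, every circle in $S$ bounds a disk. By (i), $S$ is isotopic
into $X\setminus F$, where it bounds a ball.

(iii) A circle in a plane is null-homotopic. If it also lies in an
incompressible toric suborbifold $S$, it bounds a disk in $S$. Now apply (i).
\end{proof}

\section{Example 1}\label{s:tori}

Let $B$ be the exterior of the Whitehead link, with boundary tori
$\partial_0B$ and $\partial_1B$. Its interior is hyperbolic of finite volume,
being obtained from a regular ideal octahedron by pairing
faces~\cite[\S3.3]{book}. Take copies $B_n$ of $B$, for $n\in\Zz$, with
alternating orientations. Glue $B_{n-1}$ to $B_n$ by the identity of
$\partial_iB$, where $i\equiv n \pmod 2$, and call the common torus $T_n$.
This gives an open manifold
\[
W=\cdots\cup_{T_{-1}}B_{-1}\cup_{T_0}B_0\cup_{T_1}B_1\cup_{T_2}\cdots.
\]
The copies of an arc joining $\partial_0B$ to $\partial_1B$ form a line
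$\lambda$ which crosses each $T_n$ once. Choose its tube to meet $B_n$ in
$[n,n+1]\times\overline D$, and set $M:=\widehat W$.

\begin{prop}\label{main}
\begin{enumerate}
\item $M$ is irreducible and each $T_n$ is incompressible.
\item Every incompressible torus in $M$ is isotopic to some $T_n$.
\item The $T_n$ are pairwise nonhomotopic.
\item Every incompressible torus is canonical and meets $\gamma$.
\item $M$ has one end.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By (H) and van Kampen's theorem, $\pi_1T_n$ injects into $\pi_1W$, hence
into $\pi_1M=\pi_1W*\Zz$. Lemma~\ref{disk}(ii), applied to
$\bigcup T_n\subset W$ and then to $P\subset M$, shows that $W$ and $M$ are
irreducible.

(ii) By Lemma~\ref{disk}(iii), an incompressible torus $T$ can be isotoped into
$W$. There, let it meet $\bigcup T_n$ in as few circles as possible. If any
circles remain, they are essential in $T$ by Lemma~\ref{disk}(i), so they cut
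$T$ into $\pi_1$-injective annuli. By (H), such an annulus is boundary-parallel
in its block, which contradicts $(*)$. Thus $T$ lies in one block, and (H)
shows that it is parallel to some $T_n$.

(iii) Suppose that $T_m$ and $T_n$ are homotopic, with $m\neq n$. Their groups
are conjugate in $\pi_1M$, hence in its retract $\pi_1W$. Consider the
Bass--Serre tree of the splitting of $W$ into blocks. An infinite group fixes
two distinct edges of this tree, and so fixes two adjacent ones. This means
that an infinite subgroup of $\pi_1B$ preserves each of two distinct boundary
horospheres of the universal cover $\widetilde B\subset\mathbf H^3$. It then
fixes the shortest segment between them, contradicting discreteness.

(iv) Any $T_m$ can be isotoped off any $T_n$. Moreover, $T_n$ has intersection
number $1$ modulo $2$ with the circle $\gamma$, so every torus homotopic to
$T_n$ meets $\gamma$. Both assertions now follow from (ii).

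(v) For $n\geq2$, let $D_n\subset D$ be the closed disk of radius $1-1/n$. The
interiors of the compact sets
$K_n:=B_{-n}\cup\dots\cup B_{n-1}\cup(S^1\times D_n)$ exhaust $M$. The
complement of $K_n$ consists of the two tails of $W$, each with a tube removed,
joined along the annulus $\{\infty\}\times(D\setminus D_n)$. Hence it is
connected.
\end{proof}

Since $\gamma$ is compact, it meets only finitely many members of any locally
finite family. This proves the Theorem for manifolds.

\begin{rem}
The $T_n$ are locally finite in $W$, and accumulate on $P$ in $M$. They are all
homologous and nonseparating, whereas the tori of~\cite{examples,oneended}
separate and so have intersection number zero with every circle.
\end{rem}

\section{Example 2}\label{s:pillows}

Like every two-bridge link, the Whitehead link is strongly invertible. By
Mostow--Prasad rigidity~\cite{prasad}, the inversion is homotopic to an
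orientation-preserving isometric involution $\tau$ of the link complement. It
acts by $-1$ on the first homology of each cusp torus. Thus $B/\tau$ is a
compact orbifold, bounded by two pillows, to which (H) applies.

Repeat the construction of Section~\ref{s:tori} with the block $B/\tau$ and a
nonsingular arc. Call the result $\calO$; the $T_n$ are now pillows.

\begin{prop}
Proposition~\ref{main} holds for $\calO$, with `toric suborbifold' in place of
`torus'. In particular, all incompressible toric suborbifolds of $\calO$ are
pillows.
\end{prop}

\begin{proof}
Lemma~\ref{disk} and (H) were stated for orbifolds, so the proofs of (i), (iii)
and (v) are unchanged. In (ii), essential circles cut a torus or a pillow into
$\pi_1$-injective annular pieces, and a turnover contains no essential circle.
In (iv), intersection numbers are taken in the underlying space of $\calO$,
which is a $3$-manifold.
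\end{proof}

This completes the proof of the Theorem.

\section{The necklace}\label{s:necklace}

Let $C$ be a Cantor set in the equator of $S^2$, let $\rho$ be the reflection
in the equator, and put $\Sigma:=S^2\setminus C$. We treat two cases together:
\[
V:=\Sigma\times S^1\qquad\text{or}\qquad
V:=(\Sigma\times S^1)\big/\bigl((x,z)\sim(\rho x,\bar z)\bigr).
\]
Call a simple closed curve $c\subset\Sigma$ \emph{admissible} if it has points
of $C$ on both sides and, in the second case, is $\rho$-invariant. The image
$T(c)$ of $c\times S^1$ in $V$ is then an incompressible torus in the first
case, and an incompressible pillow in the second.

Since $V$ is exhausted by compact Seifert orbifolds with boundary, (S) shows
that $V$ is irreducible and that every incompressible toric suborbifold is
isotopic to some $T(c)$. (In the second case, two disjoint curves exchanged by
$\rho$ lie in the open hemispheres, so they give a compressible torus.)

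Fix an admissible round circle $c_0$. Choose an open arc in the northern
hemisphere which joins two points of $C$ and crosses $c_0$ once. Its product
with a point of $S^1$ is a proper line in $V$, along which we form
$\widehat V$. Let $W$ be the infinite cyclic cover defined by the projection
$\pi_1\widehat V=\pi_1V*\Zz\to\Zz$. It is a string of copies $V_n$ of $V$,
separated by planes. The circle of $\widehat V$ lifts to a proper line running
through all the $V_n$. Closing up this line as well, we obtain $N:=\widehat W$
and a circle $\gamma\subset N$.

The group $\pi_1N$ is the free product of $\Zz$ and the groups $\pi_1V_n$. The
copy $T_n\subset V_n$ of $T(c_0)$ is incompressible in $N$ and crosses $\gamma$
once.

\begin{prop}
\begin{enumerate}
\item $N$ is irreducible. Its incompressible toric suborbifolds form infinitely
many homotopy classes. In the second case they are all pillows.
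\item None of them is canonical.
\item There is no Seifert suborbifold $U\subset N$ into which they can all be
homotoped. Here $U$ may be any locally finite disjoint union of connected
Seifert $3$-suborbifolds, compact or not.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Apply Lemma~\ref{disk} to the planes of $W$, then to the plane
$N\setminus W$. It shows that $N$ is irreducible and that every incompressible
toric suborbifold is isotopic into some $V_n$, hence to a copy of some $T(c)$.
The $T_n$ are pairwise nonhomotopic because their groups lie in different free
factors.

(ii) We may take $T=T(c)\subset V_n$. Each side of $c$ contains infinitely many
points of $C$. On each side, draw an arc with endpoints on $c$ that separates
some of these points from others. Use the same endpoints for both arcs, and in
the second case take both arcs $\rho$-invariant. Their union $c'$ is admissible.
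Neither arc is homotopic in $\Sigma$ into $c$ relative to its endpoints, as
winding numbers about the points of $C$ show.

The image of $c'\times\{i\}$ is thus a loop in $T(c')$ which crosses $T$ twice,
and neither of its halves is homotopic into $T$ relative to its endpoints. This
holds in $V_n$, and hence in $N$, since $\pi_1V_n$ injects. In the Bass--Serre
tree of the splitting of $N$ along $T$, the loop therefore lifts to a line
without backtracking, along which it translates. A loop missing $T$ fixes a
vertex. So $T(c')$ cannot be homotoped off $T$.

(iii) As in Maillot's treatment of $\calO_5$, we play the fiber against the
free product. Suppose that $U$ exists. After any homotopy $T_n$ still meets
$\gamma$, and $\gamma$ meets finitely many components of $U$. So some $T_m$ and
$T_n$, with $m\ne n$, are homotopic into the same component $U_0$. Then
$\pi_1U_0$ has subgroups $A_m,A_n\cong\Zz^2$ which inject into conjugates of
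$\pi_1V_m$ and $\pi_1V_n$ respectively.

A regular fiber $h$ generates a cyclic normal subgroup of $\pi_1U_0$. Passing
to subgroups of finite index, we may assume that $A_m$ and $A_n$ commute with
$h$. In a free product, the centralizer of a nontrivial element of a factor
lies in that factor, and conjugates of distinct factors intersect trivially.
Hence $h$ is trivial in $\pi_1N$.

It follows that $A_m$ injects into $\pi_1U_0/\langle h\rangle$, the fundamental
group of the base of $U_0$. The base is then covered by a surface with
fundamental group $\Zz^2$, that is, by a torus. So $U_0$ is compact without
boundary, which is impossible because $N$ is connected and open.
\end{proof}

\section{Back to spheres}\label{s:spheres}

A \emph{spherical decomposition} is a locally finite family of disjoint spheres
such that cutting along them and capping off with balls leaves only irreducible
manifolds. The following example and argument are
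Maillot's~\cite[\S1]{examples}; we phrase the argument as a dimension count.

Let $G$ be the orientable surface of infinite genus with one end and one
boundary circle. Set
$M_1:=\partial(\overline D\times G)=(S^1\times G)\cup(\overline D\times\partial G)$,
a one-ended open manifold, and $\gamma:=\{0\}\times\partial G$.

\begin{prop}
$M_1$ has no spherical decomposition.
\end{prop}

\begin{proof}
Suppose that $\calS$ is one. The manifold
$M_1\setminus\gamma\cong S^1\times\operatorname{Int}G$ is irreducible by (S).
Only finitely many members of $\calS$ meet $\gamma$, and the others bound balls.
So $\calS$ spans a finite-dimensional subspace $H$ of $H_2(M_1;\Zz/2)$.

The class of every embedded sphere lies in $H$. Indeed, surgery along innermost
disks in $\calS$ turns the sphere into finitely many spheres missing $\calS$,
with the same total class. Each of these bounds a ball in a capped-off piece,
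and so is homologous to a finite sum of members of $\calS$.

On the other hand, $G$ contains simple closed curves $\beta_1,\beta_2,\dots$,
one in each handle, and proper compact arcs $\alpha_1,\alpha_2,\dots$ with
$\alpha_j\cdot\beta_k=\delta_{jk}$. The sphere
$\partial(\overline D\times\alpha_j)$ has intersection number $\delta_{jk}$ with
$\{1\}\times\beta_k$. These spheres give infinitely many independent classes in
$H$, a contradiction.
\end{proof}

\end{document}
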